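# Second sound of finite amplitude in an elongated Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the speed of a second sound pulse in a radially trapped dilute Bose gas as a function of both its temperature and its amplitude. For weak pulses, the Landau two-fluid model gives the speed and its amplitude coefficient in closed form, to first order in $\sqrt{na^3}$ at arbitrary $k_BT/\mu$. For strong pulses, the model reduces at leading order to two conservation laws. These imply that a point of relative depth $d$ in a travelling dip moves at no more than $1-5d/2$ times the linear speed, whatever the thermal fraction. For the sodium experiment of Meppelink, Koller and van der Straten, the linear speed lies below the Bogoliubov value by less than 0.1% at $k_BT=\mu$ and by about 4% at $k_BT=4\mu$. Two-fluid coupling therefore does not explain the constant 7% reduction reported there.

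## I. Introduction

A superfluid at finite temperature carries two kinds of sound [1]. Their speeds are properties of the equilibrium state only when the wave is very weak. In a pulse of finite height each point travels at its own speed, so the pulse deforms and eventually breaks.

For second sound in liquid helium this effect was calculated by Khalatnikov [2]. The amplitude correction changes sign with temperature, so that a shock can form on either side of a pulse [3]. His formula neglects thermal expansion and does not apply to a gas, where second sound is largely a density wave of the condensate.

Linear sound in the uniform Bose gas is well understood in theory [4–6] and has been measured in a box trap [7]. In a cigar-shaped trap the $T=0$ speed is $c_B=\sqrt{gn_c/2m}$, with $n_c$ the condensate density on the axis [8]. Meppelink, Koller and van der Straten [9] followed density dips along such a cloud at finite temperature. They found speeds about 7% below $c_B$, independent of temperature, and ascribed the difference to the thermal cloud. Their comparison used two-fluid theory for a uniform gas. Their correction for the depth of the dips assumed that the deformation is the same as at $T=0$.

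Bertaina, Pitaevskii and Stringari [10] then derived the linear two-fluid equations for a cylinder, which have been applied to strongly interacting Fermi gases [11,12]. Arahata and Nikuni [13] simulated pulses in a Bose gas with Hartree-Fock kinetic theory and compared them with uniform linear theory. The thermal shift in the collisionless regime was studied in Ref. [14]. Steepening of pulses in elongated condensates has been treated analytically at $T=0$ [8,15–17]. We know of no analytic theory that combines radial confinement, finite temperature and finite amplitude.

This paper supplies such a theory in two steps. First, we obtain the speed of a weak pulse, including its amplitude dependence, to first order in the gas parameter at arbitrary ratio of temperature to chemical potential. Second, we derive closed equations for strong pulses, valid when the thermal and condensate densities are comparable, and use them to bound the speed of any travelling dip. All results are analytic, and no new measurement is reported.

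## II. Sound propagation in an elongated superfluid

We set $m=k_B=1$. The gas is confined by $U=\omega_{\rm rad}^2r^2/2$ and is uniform along $z$. We use the local density approximation, which requires $\mu,T\gg\hbar\omega_{\rm rad}$.

At long wavelengths, viscosity and heat conduction make the temperature and the normal velocity $v_n$ uniform over the cross section [10]. Radial equilibrium and irrotational flow then do the same for the superfluid velocity $v_s$ and for the sum of $U$ and the local chemical potential. This sum is the chemical potential $\mu$ on the axis. Damping and dispersion are of higher order in the wave number and are left out.

Let $P(\mu,T,w)$ be the pressure of the uniform fluid, where $w=v_n-v_s$. Dropping a common factor $2\pi/\omega_{\rm rad}^2$, its integral over the cross section is

$$
\mathcal P(\mu,T,w)=\int_0^\infty P(\mu-U,T,w)\,dU,\qquad d\mathcal P=N\,d\mu+S\,dT+N_nw\,dw. \tag{1}
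$$

Here $N$, $S$ and $N_n$ are the total density, the entropy density and the normal density, each integrated in the same way. We write $p=N_nw$, $q=p/S$ and $\sigma=S/N_n$. Integration of the nonlinear Landau equations [1,2] over the cross section gives

$$
\begin{aligned}
\partial_tN+\partial_z(Nv_s+p)&=0,& \partial_tv_s+\partial_z(\mu+v_s^2/2)&=0,\\
\partial_tS+\partial_z(Sv_n)&=0,& \partial_tq+\partial_z(T+qv_n)&=0.
\end{aligned} \tag{2}
$$

The equation for $q$ replaces the momentum balance $\partial_t(Nv_s+p)+\partial_z[Nv_s^2+p(v_s+v_n)+\mathcal P]=0$. To derive it, subtract from this balance $v_s$ times the equation for $N$ and $N$ times the equation for $v_s$. By Eq. (1) this leaves $\partial_tp+\partial_z(pv_n)+p\,\partial_zv_n+S\,\partial_zT=0$. Inserting $p=qS$ and using the entropy equation gives the stated form.

Consider a linear wave of speed $c_0$ in fluid at rest. Put $\theta=\delta T/\delta\mu$ and $D=\partial_\mu+\theta\,\partial_T$, where $\theta$ is held constant when $D$ is applied repeatedly. Equations (2) give

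$$
v_s=\delta\mu/c_0,\qquad q=\theta v_s,\qquad w=\sigma\theta v_s,\qquad v_n=(1+\sigma\theta)v_s, \tag{3}
$$

$$
c_0^2\,DN=N+\theta S,\qquad c_0^2\,DS=S(1+\sigma\theta). \tag{4}
$$

Elimination of $\theta$ yields the quartic of Ref. [10].

To find the amplitude correction we use a theorem of Lax [18]. In a strictly hyperbolic system of conservation laws, a weak jump moves at the mean of the characteristic speeds on its two sides, up to terms quadratic in its strength.

Take a jump of speed $V$ that advances into the state of rest $(\mu_0,T_0)$. The jump conditions for $v_s$ and $q$ fix $\mu$ and $T$ behind it. The conditions for $N$ and $S$, together with $p=qS$, state that

$$
F=\mathcal P\big(\mu_0+Vv_s-\tfrac12v_s^2,\ T_0+(V-v_n)q,\ v_n-v_s\big)-V(N_0v_s+S_0q) \tag{5}
$$

is stationary with respect to $v_s$, $q$ and $v_n$.

Let $F_2$ and $F_3$ be the quadratic and cubic parts of $F$. The wave (3) is the null vector of $F_2$ at $V=c_0$. Projecting the stationarity condition on this vector gives $2(V-c_0)\,\partial_VF_2+3F_3=0$ at lowest order. The characteristic speed is therefore shifted by $\delta c=2(V-c_0)=-3F_3/\partial_VF_2$. On the wave (3),

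$$
\partial_VF_2=c_0v_s^2D^2\mathcal P,\qquad
F_3=\frac{c_0v_s^3}{6}\Big[c_0^2D^3\mathcal P-3DN-6\theta(1+\sigma\theta)DS+3\sigma^2\theta^2DN_n\Big].
$$

We substitute $DN=D^2\mathcal P-\theta DS$, $\sigma^2DN_n=\sigma DS-SD\sigma$ and the second of Eqs. (4). The result is

$$
\frac{\delta c}{c_0}=\delta\mu\left[\frac{3}{2c_0^2}+\frac{3\theta(DS)^2/S+3S\theta^2D\sigma/c_0^2-D^3\mathcal P}{2D^2\mathcal P}\right]. \tag{6}
$$

This holds for either sound and for any equation of state. For a pure temperature wave, $\theta\to\infty$, it becomes Khalatnikov's formula $\delta c/c_0=\delta T\,\partial_T\ln(c_0^3\,\partial_TS)$. Nonlinear coefficients for bulk helium are reviewed in Ref. [3]. The new step here is the evaluation for a trapped gas.

## III. The dilute Bose-condensed gas

### A. Thermodynamic functions

The small parameter is $\varepsilon=\sqrt{n_ca^3}$, where $a$ is the scattering length and $g=4\pi\hbar^2a$. At fixed $T/\mu$, Bogoliubov theory gives the thermodynamics to first order in $\varepsilon$ [6,19]. Let $e$ be the kinetic energy, $E=\sqrt{e(e+2\mu)}$ the excitation energy, $f=[\exp(E/T)-1]^{-1}$ and $K=1/(3\pi\hbar^3)$. The thermal pressure, the thermal depletion and Landau's normal density of the uniform gas are, respectively,

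$$
\frac{\sqrt2K}{\pi}\int_0^\infty e^{3/2}f\,dE,\qquad
\frac{3\sqrt2K}{2\pi}\int_0^\infty e^{1/2}f\,dE,\qquad
\frac{2\sqrt2K}{5\pi}\int_0^\infty f\,\partial_E^2e^{5/2}\,dE. \tag{7}
$$

These integrals can be done exactly. With $\xi=\mu+iE$ one has $\sqrt{2\xi}=\sqrt{e+2\mu}+i\sqrt e$, and hence

$$
e^{1/2}=\sqrt2\,{\rm Im}\,\xi^{1/2},\quad
e^{3/2}=\sqrt2\,{\rm Im}(\xi^{3/2}-3\mu\xi^{1/2}),\quad
e^{5/2}=\sqrt2\,{\rm Im}(5\mu^2\xi^{1/2}-\xi^{5/2}).
$$

Hermite's formula for the Hurwitz zeta function [20] can be written as

$$
Z_j\equiv2T(2\pi T)^j\,\zeta\!\left(-j,\frac{\mu}{2\pi T}\right)-T\mu^j
=-\frac{\mu^{j+1}}{\pi(j+1)}-\frac2\pi\int_0^\infty f\,{\rm Im}\,\xi^j\,dE, \tag{8}
$$

and it shows that $\partial_\mu Z_j=jZ_{j-1}$. The pressure, the depletion and the normal density become

$$
P=\frac{\mu^2}{2g}+K(3\mu Z_{1/2}-Z_{3/2}),\quad
\tilde n=-\tfrac32KZ_{1/2},\quad
n_n=-\tfrac12K(3Z_{1/2}+\mu^2Z_{-3/2}). \tag{9}
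$$

The term outside the integral in Eq. (8) supplies exactly the known $T=0$ parts. These are the Lee-Huang-Yang pressure $-8K\mu^{5/2}/5\pi$, the quantum depletion $K\mu^{3/2}/\pi$, and a vanishing normal density.

Outside the condensate the gas is ideal to this order. It contributes $\zeta(7/2)T^2/\lambda^3$ to $\mathcal P$ and $\zeta(5/2)T/\lambda^3$ to $N_n$, where $\lambda=\sqrt{2\pi\hbar^2/T}$. We write $\mathcal P=\mu^3/6g+\mathcal P_1$ and $n_c=\partial_\mu P-\tilde n=\mu/g+n_1$. Integration over the cross section gives

$$
\begin{aligned}
\mathcal P_1&=4\zeta(7/2)\,T^2/\lambda^3+K\left(2\mu Z_{3/2}-\tfrac65Z_{5/2}\right),\\
N_n&=\tfrac83\zeta(5/2)\,T/\lambda^3+K\left(\tfrac53Z_{3/2}-4\mu Z_{1/2}+\mu^2Z_{-1/2}\right),\\
n_1&=\tfrac32K\left(2Z_{1/2}+\mu Z_{-1/2}\right),
\end{aligned} \tag{10}
$$

with $S=\partial_T\mathcal P_1$. The first two lines are checked by differentiating with respect to $\mu$. Their constants follow from the values $KZ_{3/2}=-\zeta(5/2)T/\lambda^3$ and $KZ_{5/2}=\frac52\zeta(7/2)T^2/\lambda^3$ at $\mu=0$.

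Bogoliubov theory fails at the edge of the condensate, in a layer whose width in $U$ is of order $\varepsilon\mu$. The thermal terms are themselves of order $\varepsilon$, so this layer contributes at order $\varepsilon^2$. Its contribution is smooth in $T$ and independent of $\mu$ on the axis, and is therefore not enhanced by differentiation.

### B. Weak pulses

We follow the branch with $c_0^2=\mu/2$ at zeroth order in $\varepsilon$. The second of Eqs. (4) gives

$$
\theta=-\frac{\mu\,\partial_\mu S-2S}{\mu\,\partial_TS-2\sigma S}. \tag{11}
$$

In the first of Eqs. (4) we have $N+\theta S=\mu^2/2g+D\mathcal P_1$ and $DN=\mu/g+D\partial_\mu\mathcal P_1$. Hence $c_0^2=\frac12\mu\,[1+g(n_1-\alpha)/\mu]$, where

$$
\alpha=n_1+D\partial_\mu\mathcal P_1-\frac2\mu D\mathcal P_1. \tag{12}
$$

We insert this speed in Eq. (6), together with $D^2\mathcal P=\mu/g+D^2\mathcal P_1$ and $D^3\mathcal P=1/g+D^3\mathcal P_1$. The amplitude is expressed through the condensate density on the axis,

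$$
\frac{\delta n_c}{n_c}=\frac{\delta\mu}{\mu}\left[1+\frac g\mu(\mu Dn_1-n_1)\right].
$$

Collecting the first-order terms gives our first result:

$$
\boxed{\;c=c_0\left(1+\Lambda\frac{\delta n_c}{n_c}\right),\qquad
c_0=\frac{c_B}{\sqrt{1+\alpha/n_c}},\qquad
\Lambda=\frac52+\frac{\eta}{n_c+\alpha}\;} \tag{13}
$$

with

$$
\eta=3\alpha-\frac{n_1}{2}-\frac52\mu Dn_1+\frac12D^2\mathcal P_1-\frac\mu2D^3\mathcal P_1+\frac{3\mu\theta(DS)^2}{2S}+3S\theta^2D\sigma. \tag{14}
$$

Both $\alpha\lambda^3$ and $\eta\lambda^3$ are functions of $T/\mu$ alone, given explicitly by Eqs. (8) and (10). At fixed $T/\mu$ the errors in $c_0/c_B$ and $\Lambda$ are of order $\varepsilon^2$, up to logarithms.

The zeroth-order value $\Lambda=5/2$ is that of $T=0$ hydrodynamics [17]. Of this, $1/2$ comes from the change of the local sound speed and $2$ from the flow in the pulse. The denominators in Eq. (13) are left unexpanded because, as shown next, this form stays valid when $\alpha$ is comparable to $n_c$.

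### C. Strong pulses

Let $n_T=\zeta(3/2)/\lambda^3$ and $y=\mu-2gn_T$. We take the limit $y/T\to0$ at fixed $gn_T/y$, with $v_s^2$ allowed to be of order $y$. Then $y=gn_c$, and Hartree-Fock theory holds up to relative corrections of order $\sqrt{y/T}$ [19]. Excitations with energies of order $y$ enter only these corrections. We assume that they remain stable, which means that the flow stays below the critical velocity of the cylinder.

The local Hartree-Fock pressure is the stationary value, with respect to the local condensate density $n_0$ and thermal density $\tilde n$, of

$$
(\mu-U)n_0-\tfrac12gn_0^2+g\tilde n^2+P_{\rm id}\big(\mu-U+\tfrac12w^2-2gn_0-2g\tilde n\big).
$$

Here $P_{\rm id}$ is the pressure of the ideal gas. In and near the condensate its argument $\chi$ is of order $y$, so $P_{\rm id}(\chi)=P_{\rm id}(0)+n_T\chi$ to the stated accuracy.

The stationary value is then $(y-U)_+^2/2g+P_s+n_T(h-U)$, where $h=y+w^2/2$ and $P_s$ is the pressure of the saturated gas. For $U>h$ the gas is normal, and this region contributes a function $\Pi(T)$ of the temperature alone. Integration over $U$ gives

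$$
\mathcal P=\frac{y^3}{6g}+\Pi(T)+P_s(T)\,h+\frac12n_Th^2, \tag{15}
$$

with $\Pi=\zeta(7/2)T^2/\lambda^3$ and $P_s=\zeta(5/2)T/\lambda^3$ up to relative order $y/T$. It follows that $N=y^2/2g+N_n$.

The last of Eqs. (2) shows that $\delta T$ is of order $y$. To leading order we therefore have $\delta\mu=\delta y$ and

$$
\delta N_n=P_s'\,\delta T+n_T\,\delta h,\qquad \delta S=\Pi''\,\delta T+P_s'\,\delta h.
$$

Let $\sigma_0=\Pi'/P_s$. Since $P_s$ and $\Pi'$ both scale as $T^{5/2}$, we have $P_s'=\Pi''/\sigma_0$. The temperature thus drops out of the combination $\delta N_n-\delta S/\sigma_0=\alpha_\infty\delta h$, where

$$
\alpha_\infty=\frac1{\lambda^3}\left[\zeta(3/2)-\frac{5\,\zeta(5/2)^2}{7\,\zeta(7/2)}\right]=\frac{1.4715}{\lambda^3}. \tag{16}
$$

Because $\delta S/S$ is of order $y/T$, the entropy equation makes $v_n$ smaller than $\sqrt y$ by a factor $y/T$ in the slow wave. Hence $w=-v_s$.

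We now subtract $1/\sigma_0$ times the entropy equation from the continuity equation. The remaining normal flux $(N_n-S/\sigma_0)v_n$ is negligible. With $v=v_s$ and $\beta=g\alpha_\infty$, the four equations (2) reduce to two:

$$
\partial_tv+\partial_zh=0,\qquad
\partial_t\big(\tfrac12y^2+\beta h\big)+\partial_z\big(\tfrac12y^2v\big)=0,\qquad h=y+\tfrac12v^2. \tag{17}
$$

No expansion in the amplitude has been made. For $\beta\to0$ these are the $T=0$ equations, so they are also correct at zeroth order in $\varepsilon$ when $T$ is comparable to $\mu$.

In a wave that travels in one direction (a simple wave), each value of $y$ and $v$ moves at a fixed speed $c$. With $u=c-v$, Eqs. (17) give

$$
dy=u\,dv,\qquad yu^2+\beta c^2=\tfrac12y^2. \tag{18}
$$

For the right-moving root,

$$
R\equiv yu+\beta c=\sqrt{\tfrac12(y+\beta)y^2-\beta yv^2},
$$

and the equations are hyperbolic while $R>0$. Differentiation of the second of Eqs. (18), with $u\,dv=dy$, yields

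$$
\frac{dc}{dy}=\frac{3y-u^2}{2R}. \tag{19}
$$

In the undisturbed gas, $v=0$ and $y=y_0$, we find

$$
c_0^2=x\,c_B^2,\qquad \Lambda=3-\frac x2,\qquad x=\frac{n_c}{n_c+\alpha_\infty}. \tag{20}
$$

This $c_0$ is the constant-pressure second sound speed of Ref. [11], evaluated for the dilute gas.

Equation (20) provides an independent check on Eqs. (12) and (14). For $\mu/T\to0$, Eqs. (10) and (11) give

$$
\alpha\to\alpha_\infty,\quad n_1\to-2n_T,\quad D^2\mathcal P_1\to\alpha_\infty-2n_T,\quad S\theta^2D\sigma\to-\alpha_\infty,
$$

and the other terms of Eq. (14) vanish. Thus $\eta\to\alpha_\infty/2$, and Eq. (13) coincides with Eq. (20).

Now consider a dip that moves to the right, and let $d=1-y/y_0$ be its local relative depth. We have $(y+\beta)u=R-\beta v$, so $u>0$ whenever $v\le0$. Since $dv/dy=1/u$, the velocity remains negative as $y$ decreases from $y_0$. Equation (19) therefore applies throughout the dip, as long as $R>0$.

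From Eq. (18), $u^2\le y/2$, and by definition $R\le y\sqrt{(y+\beta)/2}$. Consequently

$$
\frac{dc}{dy}\ge\frac{5}{2\sqrt{2(y+\beta)}}.
$$

We integrate from $y$ to $y_0$ and use $c_0=y_0/\sqrt{2(y_0+\beta)}$. This gives our second result:

$$
\boxed{\;\frac{c}{c_0}\le1-\frac{5d}{1+\sqrt{1-xd}}\le1-\frac52\,d\;} \tag{21}
$$

The first inequality is an equality at $\beta=0$, so the constant $5/2$ cannot be increased. Since $dc/dy>0$, a dip always steepens at its rear, and the reversal known from helium does not occur.

Characteristics first cross after a time $t_b=1/\max(-\partial_zc)$. The bound $dc/dy\ge5c_0/2y_0$ then gives

$$
t_b\le\frac{2}{5c_0\max\partial_zd}. \tag{22}
$$

## IV. Results & discussion

The functions (10) have expansions in $b=\mu/T$ that converge for $b<2\pi$. They follow from $\zeta(-j,s)=s^j+\sum_k\binom jk\zeta(k-j)s^k$:

$$
\begin{aligned}
\mathcal P_1\lambda^3/T^2&=1.12673+1.34149\,b-1.30619\,b^2+1.33687\,b^{5/2}-0.73018\,b^3-0.04331\,b^4+0.00149\,b^5-\dots,\\
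N_n\lambda^3/T&=1.34149+2.61238\,b-2.22811\,b^{3/2}+0.73018\,b^2-0.05775\,b^3+0.00743\,b^4-\dots,\\
n_1\lambda^3&=-5.22475+7.51988\,b^{1/2}-5.84142\,b-0.62366\,b^2+0.03398\,b^3-\dots
\end{aligned}
$$

Table I is obtained by summing these series. Its last two columns use the parameters of Ref. [9], $n_c=2.5\times10^{20}\,{\rm m}^{-3}$ and $a=2.8$ nm. These give $\varepsilon=2.34\times10^{-3}$ and $c_B=5.8$ mm/s, and at this order $1/(n_c\lambda^3)=2\sqrt2\,\varepsilon\,(T/\mu)^{3/2}$.

**Table I.** Coefficients of Eq. (13), and the resulting predictions for the sodium experiment.

| $T/\mu$ | $\theta$ | $\alpha\lambda^3$ | $\eta\lambda^3$ | $c_0/c_B$ | $\Lambda$ |
|---|---|---|---|---|---|
| 1 | −0.566 | 0.13 | 2.67 | 1.000 | 2.52 |
| 2 | −0.436 | 1.32 | 2.98 | 0.988 | 2.55 |
| 4 | −0.391 | 1.69 | 2.15 | 0.958 | 2.60 |
| $\to\infty$ | −0.340 | 1.47 | 0.74 | – | – |

At these temperatures the denominator of Eq. (11) is negative, so the branch is the slower one, second sound. The denominator changes sign near $T=0.39\mu$. This is the avoided crossing, which lies at $0.6\mu$ in the uniform gas [6]. Close to it, Eqs. (4) and (6) must be used without expansion.

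**Linear speed.** The lowest temperatures in Ref. [9] are just above $T=\mu$. At $T=\mu$ the quantum and thermal corrections to $c_B$ almost cancel, and even at $T=2\mu$ the reduction is only 1.2%. At $T=4\mu$ it reaches about 4%. There $|n_1|/n_c\approx0.16$, so this last shift is uncertain by a comparable fraction of itself. Counting the quantum depletion as part of the condensate would change $c_B$ by only 0.2%. In the trapped geometry, the two-fluid model thus predicts a reduction that grows with temperature rather than a constant offset of 7%.

**Amplitude coefficient.** Reference [9] assumed that the deformation of the pulse does not depend on temperature. Table I shows that this holds to about 4% for $\mu\le T\le4\mu$. It becomes less accurate at larger thermal fractions, since Eq. (20) takes $\Lambda$ from $5/2$ towards $3$.

**Size of the amplitude effect.** The amplitude matters more than the temperature. The beam in Ref. [9] has a height of $0.24\mu$, so each outgoing dip has $d\approx0.12$. By Eq. (21), its minimum moves at least 30% slower than $c_0$, and its $1/e$ points at least 11% slower. A feature with a depth of only $d=0.03$ is already slowed by 7%.

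For a profile $d=0.12\exp(-z^2/\ell^2)$ with $\ell=127\,\mu$m, Eq. (22) gives $t_b\lesssim90$ ms. This does not count the roughly 20 ms that the two dips need to separate. It is comparable to the observation time of 110 ms and shorter than the 200 ms estimated in Ref. [9].

The simulations of Ref. [9] are reported to slow the minimum by only 8%. We cannot reconcile that number with Eq. (21), which at $T=0$ is the exact Riemann solution. It is close to the 6% that results if the flow in the pulse is omitted.

Finite amplitude is therefore a plausible source of the reported offset, but we have not shown that it is the source. That would require the raw density profiles. Moreover, the quoted collision rate in the thermal cloud, up to $90\,{\rm s}^{-1}$, is not much larger than $c_B/\ell\approx45\,{\rm s}^{-1}$. Corrections from the finite collision time lie outside both the present theory and the models used in Ref. [9].

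Equation (13) suggests a direct test. The speed of a fixed feature, plotted against its depth, should have intercept $c_0$ and initial slope $-\Lambda c_0$.

## V. Conclusion

We have derived the speed of second sound in an elongated dilute Bose gas as a joint function of temperature and amplitude, within the Landau two-fluid model. For weak pulses, Eq. (13) is a parameter-free closed form. It is accurate to first order in $\sqrt{n_ca^3}$ away from the avoided crossing, and it remains correct at leading order for large thermal fractions outside the critical region. Strong pulses obey the two conservation laws (17), for which the sharp bound (21) holds exactly. Applied to the existing sodium measurement, these results give a thermal shift much smaller than 7% at the lowest temperatures, and an amplitude effect that exceeds the thermal shift throughout the range considered.
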